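\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{appthm}{Theorem}
\renewcommand{\theappthm}{\Alph{appthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The three-space problem for locally bounded Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Rosendal's three-space problem by showing that an extension of a coarsely bounded Polish group with kernel $\bbZ$ need not be locally bounded. Moreover, every Polish group embeds, topologically and coarsely, in an extension of a coarsely bounded Polish group whose kernel is a Banach space.
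\end{abstract}

\maketitle

\section{Introduction}

Every Polish group carries an intrinsic large scale geometry, which specializes to the word metric of a finitely generated group and to the norm metric of a Banach space \cite{Ro:Book}. It is conveniently described by \emph{length functions}, by which we always mean continuous maps $\ell\colon G\to[0,\infty)$ satisfying
\[
\ell(1)=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\leq\ell(g)+\ell(h).
\]
A set $A\subseteq G$ is \emph{coarsely bounded in $G$} if every length function on $G$ is bounded on $A$. The group $G$ is \emph{coarsely bounded} if this holds for $A=G$, and \emph{locally bounded} if it holds for some identity neighbourhood. A closed subgroup $H\leq G$ is \emph{coarsely embedded} if each subset of $H$ that is coarsely bounded in $G$ is coarsely bounded in $H$. Local boundedness is the basic dividing line of the theory: it holds exactly when the coarse structure of a Polish group is given by a metric \cite{Ro:Book}. Countable groups and Banach spaces are locally bounded, and the property passes to coarsely embedded subgroups. The standard group without it is $\bbZ^\bbN$, in which each identity neighbourhood contains a whole coordinate axis.

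A property of topological groups is a \emph{three-space property} if $G$ has it whenever a closed normal subgroup $K$ and the quotient $G/K$ do. Local compactness is a classical example. So is local boundedness, in the sense of von Neumann, for topological vector spaces \cite{RoDi}, and so is coarse boundedness, which is called property (OB) in \cite{Ro:Bergman}. See \cite{Lu} for further examples among abelian Polish groups. In his study of extensions in \cite{Ro:Book}, Rosendal asks whether local boundedness is a three-space property for Polish groups, and he obtains positive answers under additional hypotheses. To our knowledge the problem has remained open, even for central extensions with discrete kernel.

We show that the answer is negative, and that local boundedness of the kernel and the quotient places no restriction at all on the coarsely embedded subgroups of an extension. Recall that a Polish group is \emph{non-Archimedean} if its open subgroups form a neighbourhood basis at the identity.

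\begin{theorem}\label{T1}
Every Polish group $H$ is isomorphic to a coarsely embedded closed subgroup of a Polish group $G$ having a closed normal subgroup $K$ such that $G/K$ is coarsely bounded. Any one of the following can be arranged:
\begin{enumerate}
\item $K$ is a separable Banach space.
\item $K$ is countable and $G$ is non-Archimedean, provided $H$ is non-Archimedean.
\item $K\cong\bbZ$ and $G$ is abelian, provided $H$ is abelian.
\end{enumerate}
\end{theorem}

\noindent With $H=\bbZ^\bbN$, each of the three parts gives a counterexample. We also determine exactly which abelian groups, and which finitely generated groups, can be the kernel of a counterexample.

\begin{theorem}\label{T2}
Let $K$ be an abelian Polish group or a finitely generated discrete group. The following are equivalent:
\begin{enumerate}
\item Every Polish group $G$ containing $K$ as a closed normal subgroup, with $G/K$ locally bounded, is locally bounded.
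\item The same holds whenever $G/K$ is coarsely bounded.
\item The centre of $K$ is coarsely bounded in $K$.
\end{enumerate}
The implication from \textup{(2)} to \textup{(3)} holds for every Polish group $K$.
\end{theorem}

\noindent Both results rest on a construction given in \S\ref{s.env}, which turns a homomorphism with dense image into a closed embedding with coarsely bounded quotient.

\section{Bounded envelopes}\label{s.env}

We shall freely use that coarse boundedness of sets is preserved by finite products, inverses, closures and continuous homomorphisms. We write $\bbN=\{1,2,\dots\}$.

\begin{definition}
Let $\Gamma$ be a Polish group. A \emph{$\Gamma$-group} is a Polish group with a jointly continuous action of $\Gamma$ by automorphisms. A \emph{bounded envelope} of an abelian $\Gamma$-group $K$ is a coarsely bounded $\Gamma$-group $L$ that contains $K$ as a closed central subgroup, in such a way that the action on $L$ extends the action on $K$.
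\end{definition}

If $N$ is a $\Gamma$-group, then $N\rtimes\Gamma$ is a Polish group in the product topology. It is non-Archimedean if $N$ and $\Gamma$ are. Indeed, given an open subgroup $N_0\leq N$, there are an identity neighbourhood $W\subseteq N$ and an arbitrarily small open subgroup $\Gamma_0\leq\Gamma$ with $\Gamma_0\cdot W\subseteq N_0$. The set $\Gamma_0\cdot W$ generates an open $\Gamma_0$-invariant subgroup $N_1\leq N_0$, and $N_1\rtimes\Gamma_0$ is an open subgroup of $N\rtimes\Gamma$.

\begin{theorem}\label{t.ext}
Let $\Gamma$ be a coarsely bounded Polish group, let $K$ and $E$ be abelian $\Gamma$-groups, and let $\theta\colon K\to E$ be a continuous equivariant homomorphism with dense image. There is a Polish group $G$, containing $K$ and $E\rtimes\Gamma$ as closed subgroups, such that:
\begin{enumerate}
\item $K$ is normal in $G$ and $G/K$ is coarsely bounded;
\item there is a continuous homomorphism $\tau\colon G\to E\rtimes\Gamma$ that is the identity on $E\rtimes\Gamma$ and equals $\theta$ on $K$.
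\end{enumerate}
If $\Gamma$ is trivial, then $G$ can be taken abelian. If $K$ is a countable vector space over $\bbF_2$ and both $E$ and $\Gamma$ are non-Archimedean, then $G$ can be taken non-Archimedean.
\end{theorem}

The proof needs a supply of envelopes. Part (1) of the next lemma is the completed form of the construction of Hartman and Mycielski \cite{HaMy}. Part (2) provides a totally disconnected substitute for it.

\begin{lemma}\label{l.env}
Let $\Gamma$ be a Polish group and $K$ an abelian $\Gamma$-group.
\begin{enumerate}
\item $K$ has an abelian bounded envelope.
\item If $K$ is a countable vector space over $\bbF_2$, then it has a non-Archimedean bounded envelope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L=L_0([0,1],K)$ be the group of measurable maps $[0,1]\to K$, modulo null sets, with the topology of convergence in measure. This is a Polish group \cite{Mo}, and the constant maps form a closed copy of $K$. Let $\Gamma$ act pointwise. The action is jointly continuous, as one sees by passing to subsequences that converge almost everywhere. If $\ell$ is a length function on $L$, then for some $n$ the set $\{\ell<1\}$ contains all maps supported on a set of measure at most $1/n$. Every element of $L$ is a sum of $n$ such maps, so $\ell\leq n$.

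(2) Let $V$ be the $\bbF_2$-vector space with basis $(e_i)_{i\in\bbN}$. Give $V$ and $K$ the discrete topology, and give $\Hom(V,K)\cong K^\bbN$ and $\GL(V)$ the topology of pointwise convergence. The product $N=K\times V\times\Hom(V,K)$ is a non-Archimedean Polish group under
\[
(k,v,\varphi)(k',v',\varphi')=(k+k'+\varphi(v'),\,v+v',\,\varphi+\varphi').
\]
The groups $\GL(V)$ and $\Gamma$ act continuously on $N$ by the commuting automorphisms
\[
A\cdot(k,v,\varphi)=(k,Av,\varphi\circ A^{-1}),\qquad
\gamma\cdot(k,v,\varphi)=(\gamma k,v,\gamma\circ\varphi).
\]
Thus $L=N\rtimes\GL(V)$ is a non-Archimedean $\Gamma$-group, with $\Gamma$ acting trivially on the second factor. It contains $K=\{(k,0,0)\}$ as a closed central subgroup.

Let $\ell$ be a length function on $L$. Choose $n$ so that $\ell<1$ on the pointwise stabilizer $S\leq\GL(V)$ of $e_1,\dots,e_n$, and also at each $(0,0,\varphi)$ with $\varphi(e_1)=\dots=\varphi(e_n)=0$. The double coset $SAS$ is determined by the linear relations among $e_1,\dots,e_n,Ae_1,\dots,Ae_n$. So there are only finitely many double cosets, and $\ell$ is bounded on $\GL(V)$.

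The elements $(0,v,0)$ with $v\neq0$ are conjugate under $\GL(V)$, so $\ell$ is bounded on them. Each $\varphi$ is the sum of a map vanishing on $e_1,\dots,e_n$ and a map vanishing on $e_{n+1},\dots,e_{2n}$. A map of the second kind is $\GL(V)$-conjugate to one of the first kind, so $\ell$ is bounded on the elements $(0,0,\varphi)$. Finally, $(k,0,0)$ is the commutator of $(0,0,\varphi)$ and $(0,e_1,0)$ whenever $\varphi(e_1)=k$. Since
\[
(k,v,\varphi)=(k,0,0)(0,v,0)(0,0,\varphi),
\]
the function $\ell$ is bounded on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ext}]
Let $L$ be a bounded envelope of $K$, and put
\[
G=(E\times L)\rtimes\Gamma,\qquad \Delta=\{(\theta(k),k,1):k\in K\}.
\]
The subgroup $\Delta$ is the graph of a continuous homomorphism defined on a closed subgroup of $L$. It is therefore closed and topologically isomorphic to $K$, and it is the copy of $K$ that we use. It is centralized by $E\times L$ and normalized by $\Gamma$, so it is normal. We identify $E\rtimes\Gamma$ with $\{(e,1,\gamma)\}$, and then $\tau(e,l,\gamma)=(e,\gamma)$ satisfies (2).

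The set $B=\{(0,l,\gamma):l\in L,\ \gamma\in\Gamma\}$ is a product of two coarsely bounded subgroups, so it is coarsely bounded in $G$. The set
\[
\Delta B=\theta(K)\times L\times\Gamma
\]
is dense in $G$. Hence the image of $B$ in $G/\Delta$ is dense and coarsely bounded, which proves (1). The last two assertions follow by taking $L$ from the corresponding part of Lemma \ref{l.env}.
\end{proof}

This already settles the three-space problem. Take $\Gamma$ trivial, let $K=\bigoplus_\bbN\bbZ$ be discrete, and let $\theta$ be its inclusion in $\bbZ^\bbN$. Then $\bbZ^\bbN\times L_0([0,1],K)$ is not locally bounded, but its quotient by the diagonal copy of $K$ is coarsely bounded.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

By Theorem \ref{t.app} in the appendix, each Polish group $H$ has a sequence $(\ell_j)$ of length functions such that
\begin{itemize}
\item[(a)] the sets $\{\ell_j<1\}$ form a neighbourhood basis at the identity;
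\item[(b)] a set on which every $\ell_j$ is bounded is coarsely bounded in $H$.
\end{itemize}
We fix such a sequence for the group $H$ under consideration. If $H$ is non-Archimedean, we choose each $\ell_j$ to vanish on an open subgroup.

\subsection{Banach space kernels}\label{S.Ban}
Let $\Gamma=H^\bbN\rtimes S_\infty$, where the group $S_\infty$ of permutations of $\bbN$ acts on the coordinates. This group is coarsely bounded. To see this, let $\ell$ be a length function on $\Gamma$. For some $n$ we have $\ell<1$ on the pointwise stabilizer of $\{1,\dots,n\}$ in $S_\infty$, and on the subgroup $H_n\leq H^\bbN$ of sequences that are trivial in the first $n$ places. The stabilizer has finitely many double cosets in $S_\infty$. Also $H^\bbN=H_n\sigma H_n\sigma^{-1}$ for any permutation $\sigma$ moving $\{1,\dots,n\}$ off itself. So $\ell$ is bounded.

We next linearize the $\ell_j$ by the construction of Arens and Eells \cite{ArEe}, which is used in the same way in \cite{Ro:Bergman,Ro:Book}. Let $(X_j,d_j)$ be the metric quotient of $H$ for the pseudometric $\ell_j(g^{-1}h)$, and let $x_j$ be the class of the identity. The space $X_j$ is separable, and $H$ acts on it continuously by isometries. Let $B_j$ be the space of finitely supported functions $X_j\to\bbR$ with sum zero, normed by
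\begin{equation}\label{e.AE}
\|b\|=\inf\Big\{\sum_i|t_i|\,d_j(y_i,y_i') : b=\sum_it_i(\delta_{y_i}-\delta_{y'_i})\Big\}.
\end{equation}
Pairing with the $1$-Lipschitz function $d_j(\cdot,y')$ shows that
\begin{equation}\label{e.iso}
\|\delta_y-\delta_{y'}\|=d_j(y,y').
\end{equation}
The group $H$ acts on $B_j$ by linear isometries, with continuous orbit maps.

Let $E_j$ be the completed $\ell^1$-sum of $\bbN$ copies of $B_j$. The group $\Gamma$ acts on it by the linear isometries
\[
((f,\sigma)\cdot e)(i)=f(i)\cdot e(\sigma^{-1}(i)).
\]
Put
\[
E=\prod_jE_j,\qquad K=\Big(\bigoplus_jE_j\Big)_{\ell^1},
\]
and let $\theta\colon K\to E$ be the inclusion. The actions of $\Gamma$ on $E_j$ and on the separable Banach space $K$ are isometric, and the orbit maps of a dense set of vectors are continuous. Hence these actions are jointly continuous, and so is the action on $E$. The map $\theta$ is continuous and equivariant and has dense image. Let $G$ and $\tau$ be given by Theorem \ref{t.ext}.

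For $h\in H$, let $\hat h=(h,1,1,\dots)\in H^\bbN\leq\Gamma$, and let $c_j(h)\in E_j$ be the vector $\delta_{hx_j}-\delta_{x_j}$ placed in the first summand. The map $c=(c_j)_j\colon H\to E$ is continuous and satisfies $c(hh')=c(h)+\hat h\cdot c(h')$. So $h\mapsto(c(h),\hat h)$ is an isomorphism of $H$ onto a closed subgroup of $E\rtimes\Gamma\leq G$. Since $\Gamma$ acts isometrically, $(e,\gamma)\mapsto\|e_j\|$ is a length function on $E\rtimes\Gamma$. Its composition with $\tau$ is a length function on $G$, which extends $\ell_j$ by \eqref{e.iso}. It now follows from (b) that $H$ is coarsely embedded in $G$. This proves Theorem \ref{T1}.(1).

\subsection{Non-Archimedean groups}
Suppose that $H$ is non-Archimedean. Then so is $\Gamma$. Moreover each $X_j$ is countable, and its points have open stabilizers in $H$.

We repeat the construction of \S\ref{S.Ban} over $\bbF_2$. Thus $B_j$ is now the space of finitely supported functions $X_j\to\bbF_2$ with sum zero. We define $\|\cdot\|$ by \eqref{e.AE}, with $|0|=0$ and $|1|=1$; this is the Boolean form of Graev's metric \cite{Gr}. Equation \eqref{e.iso} still holds. Indeed, if $y\neq y'$ and $\delta_y-\delta_{y'}=\sum_i(\delta_{y_i}-\delta_{y_i'})$, then $y$ and $y'$ are the only vertices of odd degree in the finite multigraph with edges $\{y_i,y_i'\}$. They are therefore joined by a path in it, and the triangle inequality applies.

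Let $E_j=\bigoplus_\bbN B_j$ and $K=\bigoplus_jE_j$ be the algebraic direct sums, both with the \emph{discrete} topology, and let $E=\prod_jE_j$. The groups $E_j$ and $K$ are countable, and their elements have open stabilizers in $\Gamma$. So $K$ and $E$ are $\Gamma$-groups, and $E$ is non-Archimedean. Applied to the inclusion $K\to E$, Theorem \ref{t.ext} gives a non-Archimedean group $G$. The maps $c_j$ are now locally constant, and the function $\|e\|=\sum_i\|e(i)\|$ is a $\Gamma$-invariant length function on $E_j$. The last paragraph of \S\ref{S.Ban} therefore applies unchanged, and proves Theorem \ref{T1}.(2).

\subsection{Prescribed kernels}\label{S.Pre}
Let $K$ be a Polish group with centre $C$, and let $p$ be either zero or a prime. Call a length function $\lambda$ on $K$ \emph{$p$-ample} if
\begin{itemize}
\item[(i)] $\lambda(z^p)=0$ for all $z\in C$, and
\item[(ii)] for all $M,R\in\bbN$ there is $z\in C$ such that $\lambda(z^m)>R$ whenever $|m|\leq M$ and $m\notin p\bbZ$.
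\end{itemize}
The absolute value on $\bbZ$ is $0$-ample, so Theorem \ref{T1}.(3) is a special case of the following lemma. Its proof pairs a rapidly growing sequence in $C$ with a dense sequence in $H$. This device is familiar from the construction of monothetic groups; compare \cite{Rol,MoPe,Do}.

\begin{lemma}\label{l.pre}
Suppose that $K$ has a $p$-ample length function, and let $H$ be an abelian Polish group with $pH=0$. Then there is a Polish group $G$ containing $K$ as a closed normal subgroup and $H$ as a coarsely embedded closed subgroup, such that $G/K$ is coarsely bounded. If $K$ is abelian, so is $G$.
\end{lemma}

\begin{proof}
Let $\lambda$ be $p$-ample. Choose $z_n\in C$ recursively so that
\begin{equation}\label{e.lac}
\lambda(z_n^m)>n+n^2\sum_{i<n}\lambda(z_i)\qquad\text{for }|m|\leq n^2,\ m\notin p\bbZ .
\end{equation}
Let $(h_n)$ be a sequence that visits each non-empty open subset of $H$ infinitely often. For $(h,k)\in H\times K$ define
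\[
\rho_j(h,k)=\inf\Big\{\ell_j(h')+\lambda(k')+\sum_n\frac{|m_n|}{n}\ :\
h=h'+\sum_nm_nh_n,\ \ k=k'\prod_nz_n^{m_n}\Big\},
\]
where $(m_n)$ ranges over the finitely supported integer sequences. The $z_n$ are central and $\rho_j(h,k)\leq\ell_j(h)+\lambda(k)$, so $\rho_j$ is a length function on $H\times K$.

For $r\in\bbN$, let $F_r$ be the finite set of sums $\sum_{n<r}m_nh_n$ with $|m_n|\leq r^2$. Thus $F_1=\{0\}$. We claim that
\begin{equation}\label{e.ball}
\rho_j(h,1)<r\quad\Longrightarrow\quad h\in F_r+\{\ell_j<r\}.
\end{equation}
Take a representation of $(h,1)$ of cost less than $r$. If $m_n\in p\bbZ$, then $m_nh_n=0$ and $\lambda(z_n^{m_n})=0$, so we may absorb $z_n^{m_n}$ into $k'$ and replace $m_n$ by $0$. Having done so, suppose that the largest $t$ with $m_t\neq0$ satisfies $t\geq r$. Then $\lambda(k')<t$, and $|m_n|<rn\leq t^2$ for all $n\leq t$. From $k'\prod_nz_n^{m_n}=1$ we obtain
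\[
\lambda(z_t^{m_t})\leq t+t^2\sum_{n<t}\lambda(z_n),
\]
contrary to \eqref{e.lac}. So $m_n=0$ for $n\geq r$, while $|m_n|<r^2$ for $n<r$. This proves \eqref{e.ball}.

Let $E$ be the Hausdorff completion of the abelian group $H\times C$ with respect to the sequence $(\rho_j)$. It is an abelian Polish group, and the canonical homomorphism $\iota\colon H\times C\to E$ is continuous with dense image. Put $\theta(z)=\iota(0,z)$. Since $\rho_j(h_n,z_n)\leq1/n$ for all $j$, we have $\iota(h_n,1)+\theta(z_n)\to0$. By the choice of $(h_n)$, the closure of $\theta(C)$ contains $\iota(H\times\{1\})$, and hence equals $E$.

Apply Theorem \ref{t.ext} to $\theta\colon C\to E$, with $\Gamma$ trivial. We obtain an abelian Polish group $G_0$ containing $C$ and $E$, with $G_0/C$ coarsely bounded, and a retraction $\tau\colon G_0\to E$ extending $\theta$. Form the central product
\[
G=(G_0\times K)/D,\qquad D=\{(z,z^{-1}):z\in C\}.
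\]
Here $D$ is a closed central subgroup, so $G$ is a Polish group, and it is abelian if $K$ is. The closed normal subgroup $(C\times K)/D$ is topologically isomorphic to $K$ by way of $(z,k)\mapsto zk$. The quotient of $G$ by this subgroup is $G_0/C$.

It remains to embed $H$. We have
\[
|\rho_j(h,zk)-\rho_j(h',z'k)|\leq\rho_j(h-h',zz'^{-1})\qquad(z,z'\in C).
\]
Hence the formula $\bar\rho_j(\iota(h,z),k)=\rho_j(h,zk)$ is unambiguous and extends to a length function $\bar\rho_j$ on $E\times K$. The length function $(g,k)\mapsto\bar\rho_j(\tau(g),k)$ on $G_0\times K$ vanishes on $D$, so it induces a length function $\tilde\rho_j$ on $G$. The continuous homomorphism
\[
\psi\colon H\to G,\qquad\psi(h)=(\iota(h,1),1)D,
\]
satisfies $\tilde\rho_j(\psi(h))=\rho_j(h,1)$. By (a) and the case $r=1$ of \eqref{e.ball}, it is a topological embedding. Its image is a Polish subgroup of $G$, and is therefore closed. By (b) and \eqref{e.ball}, the image is coarsely embedded.
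\end{proof}

\subsection{The characterization of kernels}
We now prove Theorem \ref{T2}. The implication from (1) to (2) is trivial. For the next implication we need one more lemma.

\begin{lemma}\label{l.ample}
If the centre $C$ of a Polish group $K$ is not coarsely bounded in $K$, then $K$ has a $p$-ample length function for some $p$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a length function on $K$ that is unbounded on $C$, and write $C^{(d)}=\{z^d:z\in C\}$. Suppose first that $\lambda$ is unbounded on $C^{(d)}$ for every $d\in\bbN$. Given $M$ and $R$, choose $z\in C$ with $\lambda(z^{M!})>M!\,R$. Then $\lambda(z^m)>R$ for $0<|m|\leq M$, so $\lambda$ is $0$-ample.

Suppose instead that $\lambda$ is bounded on some $C^{(d)}$. For a prime $p$, the formula
\[
\lambda_p(k)=\inf_{z\in C}\lambda(kz^p)
\]
defines a length function on $K$ that vanishes on $C^{(p)}$. If every $\lambda_p$ were bounded on $C$, then for each $p$ we could write $C=A_pC^{(p)}$ with $\lambda$ bounded on $A_p\subseteq C$. Iterating over the prime factors of $d$, with multiplicity, would give $C=AC^{(d)}$ with $\lambda$ bounded on $A$. Then $\lambda$ would be bounded on $C$, a contradiction. So some $\lambda_p$ is unbounded on $C$. If $m\notin p\bbZ$, choose $0<m'<p$ with $mm'\equiv1\pmod p$. For $z\in C$ we then have
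\[
\lambda_p(z)=\lambda_p(z^{mm'})\leq p\,\lambda_p(z^m).
\]
Thus $\lambda_p$ is $p$-ample.
\end{proof}

Let $K$ be any Polish group for which (3) fails, and take $p$ from Lemma \ref{l.ample}. Let $A=\bigoplus_\bbN\bbZ/p\bbZ$ be discrete and let $H=A^\bbN$. The size of the support is an unbounded length function on $A$, and each identity neighbourhood in $H$ contains one of the factors. So $H$ is not locally bounded, and neither is the group $G$ supplied by Lemma \ref{l.pre}. Hence (2) fails.

\medskip

Finally, assume (3). Let $G$ be as in (1), let $\pi\colon G\to G/K$ be the quotient map, and let $U$ be a coarsely bounded identity neighbourhood in $G/K$.

If $K$ is abelian, then $K$ is coarsely bounded and the argument is standard. For a length function $\ell$ on $G$, the formula $\bar\ell(gK)=\inf_{k\in K}\ell(gk)$ defines a length function on $G/K$, and $\ell\leq\bar\ell\circ\pi+\sup_K\ell$. So $\pi^{-1}(U)$ is coarsely bounded in $G$.

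If $K$ is finitely generated, then its centre $C$ is bounded in the word metric and hence finite. The centralizer $P$ of $K$ in $G$ is normal and satisfies $P\cap K=C$. It is also open, because $K$ is discrete and finitely generated. We show that the identity neighbourhood $B=P\cap\pi^{-1}(U)$ is coarsely bounded. Let $\ell$ be a length function on $G$, and put $W=P\cap\{\ell<1\}$. By Theorem \ref{t.app}.(1), applied to $\pi(W)$, there are $s\in\bbN$ and a finite set $F\subseteq G$ containing $1$ such that $U\subseteq\pi(F\cup W)^s$. So each $b\in B$ can be written as
\[
b=kg_1\cdots g_s,\qquad k\in K,\quad g_i\in F\cup W.
\]
Reducing modulo $P$ shows that $k\in(F^s)^{-1}P$. Each coset of $P$ contains at most $|C|$ elements of $K$, so $k$ lies in a finite set that does not depend on $b$. Hence $\ell$ is bounded on $B$. This completes the proof of Theorem \ref{T2}.

\section{Concluding remarks}

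(1) A Polish group generated by a coarsely bounded set is locally bounded, by the Baire category theorem. So Theorem \ref{T1}.(3) shows that being generated by a coarsely bounded set is not a three-space property either. The same goes for any property that implies local boundedness and is shared by $\bbZ$ and all coarsely bounded groups.

(2) Connectedness does not help. Apply Lemma \ref{l.pre} with $K=\bbR$ and $H=\bbZ^\bbN$. The group $E$ in its proof contains a dense continuous image of $\bbR$, and the envelope is $L_0([0,1],\bbR)$, so $G$ is connected. The group $G/\bbZ$ is an extension of $G/\bbR$ with compact kernel, and is therefore coarsely bounded. Thus a connected covering group of a coarsely bounded Polish group need not be locally bounded.

Nor does contractibility help. Applied to the inclusion $\ell^2\to\bbR^\bbN$, Theorem \ref{t.ext} gives a counterexample $\bbR^\bbN\times L_0([0,1],\ell^2)$ in which the kernel, the extension and the quotient are all topological vector spaces. This is consistent with \cite{RoDi}, since outside the locally convex setting a coarsely bounded set need not be bounded in von Neumann's sense.

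(3) Theorem \ref{T1}.(3) does not extend to all $H$, even if $G$ is allowed to be non-abelian. Suppose that $K\cong\bbZ$ is normal in $G$ and that $G/K$ is coarsely bounded. The centralizer $P$ of $K$ has index at most two. For each length function $\ell$ on $G$ we can write $P=KB$ with $B\subseteq P$ and $\ell$ bounded on $B$. Commutators of elements of $P$ are then commutators of elements of $B$, so they form a coarsely bounded subset of $G$. In particular, the free group of rank two does not embed coarsely in $G$ as a subgroup.

We do not know whether the restriction on $K$ in Theorem \ref{T2} can be relaxed to countability.

\begin{question}
Let $K$ be a countable closed normal subgroup of a Polish group $G$. If $K$ has finite centre and $G/K$ is locally bounded, must $G$ be locally bounded?
\end{question}

The kernels in our non-Archimedean examples are infinitely generated, which leaves the following.

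\begin{question}
Is there a non-Archimedean counterexample to the three-space problem with kernel $\bbZ$?
\end{question}

\section*{Appendix}

For completeness we prove the description of coarsely bounded sets used above. It is due in substance to Rosendal \cite{Ro:Book}; see also \cite{Ro:Bergman}.

\begin{appthm}\label{t.app}
Let $H$ be a Polish group.

\textup{(1)} For each identity neighbourhood $V$ there is a length function $\ell$ such that $\{\ell<1\}\subseteq V$ and, for each $r\in\bbN$, there is a finite set $F$ with $\{\ell<r\}\subseteq(F\cup V)^{2r}$. If $V$ is an open subgroup, then $\ell$ can be taken to vanish on $V$.

\textup{(2)} Let $(V_j)$ be a neighbourhood basis at the identity, and let $\ell_j$ correspond to $V_j$ as in \textup{(1)}. Then a set on which every $\ell_j$ is bounded is coarsely bounded in $H$.
\end{appthm}

\begin{proof}
(1) By the Birkhoff--Kakutani theorem \cite[9.1]{Ke}, $H$ has a compatible left-invariant metric, so there is a length function $d$ with $\{d<1\}\subseteq V$. If $V$ is an open subgroup, take $d=0$ on $V$ and $d=1$ elsewhere. Fix a dense sequence $(g_n)_{n\in\bbN}$ in $H$. Consider words in two kinds of letters: the elements $w$ with $d(w)<1$, of cost $d(w)$, and the elements $g_n^{\pm1}$, of cost $n$. Every $h\in H$ is represented by such a word. Let $\ell(h)$ be the infimum of the total costs of the words representing $h$.

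The function $\ell$ is symmetric and subadditive, and $\ell\leq d$ on $\{d<1\}$. So it is a length function, and it vanishes on $V$ in the case of an open subgroup. A word of cost less than $1$ has only letters of the first kind, so $\ell(h)<1$ implies $d(h)<1$.

Now suppose that $h$ is represented by a word of cost less than $r$. Two adjacent letters of total cost less than $1$ are of the first kind, and can be merged without increasing the cost. So we may assume that any two adjacent letters cost at least $1$ together. The word then has fewer than $2r$ letters, each lying in $V$ or in $F=\{g_n^{\pm1}:n\leq r\}$.

(2) Suppose that every $\ell_j$ is bounded on $A$, and let $\ell'$ be any length function. Choose $j$ with $V_j\subseteq\{\ell'<1\}$. By (1), we have $A\subseteq(F\cup V_j)^{2r}$ for some finite $F$ and some $r$. So $\ell'$ is bounded on $A$.
\end{proof}

\end{document}
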